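\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\def\End{\operatorname{\mathsf{End}}}
\def\Len{\mathsf{L}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}

\begin{document}
\title[Lengths of irreducible decompositions]{Lengths of irreducible decompositions of numerical semigroups and of one dimensional local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13H10, 13B02, 20M14}
\thanks{{\em Key words and phrases.} numerical semigroup, irreducible decomposition, canonical ideal, almost Gorenstein ring}
\begin{abstract}
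We prove the conjecture that the lengths of the irredundant decompositions of a numerical semigroup into irreducible ones form an interval, and we determine which intervals occur. The proof compares overrings inside the endomorphism ring of the maximal ideal. It applies to every one dimensional analytically irreducible local domain which is residually rational.
\end{abstract}
\maketitle

\section{Introduction}

In all that follows, $(R,\m,k)$ is a singular Noetherian local domain of dimension one. We assume that its integral closure $(V,\n)$ is a discrete valuation ring which is module-finite over $R$ and has residue field $k$, and we put $E=\End_R(\m)$. The basic example is the ring $k[[H]]$ of a numerical semigroup $H\neq\mathbb{N}$. We begin by fixing terminology.

\begin{nota}
\begin{enumerate}[(1)]
\item
An {\it overring} is a ring $A$ with $R\subseteq A\subseteq V$. It is {\it irreducible} if it is not the intersection of two strictly larger overrings.
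\item
A {\it decomposition} of $R$ is a finite set of irreducible overrings whose intersection is $R$. Its {\it length} is its cardinality. It is {\it irredundant} if no proper subset is a decomposition.
\item
We write $\Len(R)$ for the set of lengths of the irredundant decompositions of $R$.
\item
For a numerical semigroup $H$, we define $\Len(H)$ in the same way, with the numerical semigroups containing $H$ in place of overrings.
\item
For integers $a,b$, we write $[a,b]$ for the set of integers $n$ with $a\le n\le b$. Such a set is called an {\it interval}.
\end{enumerate}
\end{nota}

The irreducible numerical semigroups are the symmetric and the pseudo-symmetric ones. Decompositions into them were studied by Rosales and Branco \cite{RB}, and questions about their lengths appear in the problem list \cite{DGR}. There is no uniqueness theorem of Kurosh--Ore type here. Garc\'ia-S\'anchez \cite{G} showed that any two integers greater than one lie in a common set $\Len(H)$, and Bogart and Seyed Fakhari \cite{BS} showed that $\min\Len(H)$ can be arbitrarily large. It is conjectured that $\Len(H)$ is nevertheless always an interval; see \cite{GO}. The strongest result toward this conjecture that we know of is the following, taken from that paper.

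\begin{thm}[Garc\'ia-S\'anchez--O'Neill]
If a numerical semigroup $H$ has multiplicity at most six, then $\Len(H)$ is an interval.
\end{thm}

Our main theorem removes the hypothesis on the multiplicity, extends the statement to rings, and supplies a converse.

\begin{thm}\label{main}
The following statements hold.
\begin{enumerate}[\rm(1)]
\item
The set $\Len(R)$ is an interval.
\item
For every numerical semigroup $H$, the set $\Len(H)$ is an interval.
\item
For all integers $2\le a\le b$, there is a numerical semigroup $H$ such that $\Len(H)=\Len(k[[H]])=[a,b]$ for every field $k$.
\end{enumerate}
\end{thm}

The sets $\Len(H)$ and $\Len(k[[H]])$ differ in general (Example \ref{ex}). Since $1\in\Len(H)$ forces $\Len(H)=\{1\}$, the theorem yields a complete classification, which contains the two results of \cite{BS,G} quoted above.

\begin{cor}
A set of integers is of the form $\Len(H)$ for some numerical semigroup $H$ if and only if it is $\{1\}$ or $[a,b]$ with $2\le a\le b$.
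\end{cor}

Our method resembles that of Kobayashi \cite{K}, who studies modules over $R$ by passing to $E$ and comparing $E$ with the canonical dual of $\m$. We treat overrings in a similar way. Whether a set of overrings is a decomposition can be tested inside $E$. Moreover, $E$ lies in the canonical dual of $\m$, which has length one over the canonical ideal. This lets us pass between irreducible overrings with different conductors while losing only one dimension inside $E$ (Lemma \ref{jump}). For almost Gorenstein rings the two modules coincide \cite[Theorem 2.14]{K}, and then the upper end of the interval can be computed.

\begin{cor}\label{ag}
If $R$ is almost Gorenstein of Cohen--Macaulay type $r$, then $\max\Len(R)=\lceil r/2\rceil$. Likewise, $\max\Len(H)=\lceil r/2\rceil$ for every almost symmetric numerical semigroup $H\neq\mathbb{N}$ of type $r$.
\end{cor}

Two further ingredients have earlier models. Lemma \ref{chain} is a version for rings of the exchange used by Blanco and Rosales \cite{BR} to list the irreducible numerical semigroups with a given Frobenius number. The final counting argument follows the pattern of Tarski's interpolation theorem for irredundant bases \cite{T}.

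\section{Overrings and the endomorphism ring of the maximal ideal}

This section contains the proofs of Theorem \ref{main} (1) and (2). Let $v$ be the normalized valuation of $V$, and let $\ell$ denote length over $R$. Colons are taken in the quotient field, and fractional ideals are nonzero. For a fractional ideal $X$ of $R$, let $v(X)$ be the set of values of its nonzero elements. As $R$ and $V$ have the same residue field, we have
\begin{equation}\label{length}
\ell(X/Y)=|v(X)\setminus v(Y)|\qquad\text{whenever }Y\subseteq X.
\end{equation}
For an overring $A$, let $F(A)$ be the largest integer outside $v(A)$. By \eqref{length}, one has $A:V=\n^{F(A)+1}$. We set $F=F(R)$, so that $F\ge1$. Since $R$ is singular, $E=\m:\m=R:\m$. Thus $E/R$ is a $k$-vector space, and its dimension is the Cohen--Macaulay type of $R$.

The ring $R$ is analytically unramified, so it has a canonical fractional ideal $K$; see \cite{HK}. After dividing by an element of least value, we may assume $R\subseteq K\subseteq V$. Put $X^\dag=K:X$. Canonical duality says that $K^\dag=R$, that $X^{\dag\dag}=X$, and that $\ell(Y^\dag/X^\dag)=\ell(X/Y)$ for $Y\subseteq X$.

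Suppose that $R=k[[H]]$ and $V=k[[t]]$. We call a fractional ideal {\it monomial} if it is generated by powers of $t$. Sums, products, intersections and colons of monomial fractional ideals are monomial. In this case we take the monomial canonical ideal $K$ with $v(K)=\{j\mid F-j\notin H\}$; see \cite{J}. The monomial overrings are the rings $k[[S]]$, where $S$ is a numerical semigroup containing $H$.

The first lemma goes back to J\"ager \cite{J}. We include the short proof.

\begin{lem}\label{values}
One has $(\n^j)^\dag=\n^{F+1-j}$ for all $j\in\mathbb{Z}$. For every fractional ideal $X$, one has $v(X^\dag)=\{j\mid F-j\notin v(X)\}$.
\end{lem}

\begin{proof}
As $KV=V$, we get $V^\dag=(K:K):V=R:V=\n^{F+1}$. The first assertion follows. An integer $j$ lies in $v(X)$ if and only if $X+\n^j=X+\n^{j+1}$. By duality, this means $X^\dag\cap\n^{F+1-j}=X^\dag\cap\n^{F-j}$, that is, $F-j\notin v(X^\dag)$.
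\end{proof}

Next we construct irreducible overrings. Let $A$ be an overring, and let $z\in A^\dag$ satisfy $v(z)\le F$. We put $f=F-v(z)$ and define
\[
A^z=A+\bigl((zA)^\dag\cap\n^{\lfloor f/2\rfloor+1}\bigr).
\]

\begin{lem}\label{hull}
The module $A^z$ is an overring with $z\in(A^z)^\dag$ and $F(A^z)=f$. For each integer $j\neq f/2$, exactly one of $j$ and $f-j$ lies in $v(A^z)$.
\end{lem}

\begin{proof}
Set $X=(zA)^\dag\cap\n^{\lfloor f/2\rfloor+1}$. This is an $A$-submodule of $V$. It contains $\n^{f+1}$, because $z\n^{f+1}=\n^{F+1}\subseteq K$. Hence $X^2\subseteq\n^{f+1}\subseteq X$, and $A^z=A+X$ is an overring. Both $zA$ and $zX$ lie in $K$, so $z\in(A^z)^\dag$. Lemma \ref{values} now gives $f\notin v(A^z)$, and therefore $F(A^z)=f$.

In particular, $j$ and $f-j$ do not both lie in $v(A^z)$. To see that one of them does, we may assume $j>f/2$ and $f-j\notin v(A)$. Then $F-j\notin v(zA)$, so $j\in v((zA)^\dag)$ by Lemma \ref{values}. Thus $j\in v(X)$.
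\end{proof}

The following description of irreducibility is classical for numerical semigroups \cite[Chapter 3]{RG}. Closely related statements for rings can be found in \cite{BDF}.

\begin{lem}\label{irr}
Let $T\neq V$ be an overring, and put $f=F(T)$. There is an element $z\in T^\dag$ with $v(z)=F-f$. For any such $z$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$T$ is irreducible.
\item
$T=T^z$.
\item
For each integer $j\neq f/2$, exactly one of $j$ and $f-j$ lies in $v(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
The existence of $z$ follows from Lemma \ref{values}.

(1) $\implies$ (2): The overring $T+\n^f$ has length one over $T$. It is not contained in $T^z$, since $F(T^z)=f$. Hence $T=T^z\cap(T+\n^f)$, and irreducibility gives $T=T^z$.

(2) $\implies$ (3): This is part of Lemma \ref{hull}.

(3) $\implies$ (1): Let $A\supsetneq T$ be an overring, and pick $j\in v(A)\setminus v(T)$. Either $j=f/2$ or $f-j\in v(T)$. In both cases $f\in v(A)$, and so $\n^f\subseteq A$. Therefore the intersection of two such overrings contains $\n^f$, while $T$ does not.
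\end{proof}

By the last two lemmas, every overring of the form $A^z$ is irreducible.

Suppose that $R=k[[H]]$, that $A$ is monomial, and that $f\notin v(A)$ is positive. Then we may take $z=t^{F-f}$, and $A^z$ is monomial. With this choice, the proof of (1) $\implies$ (2) involves only monomial overrings. Consequently, a numerical semigroup $S\supseteq H$ is irreducible if and only if $k[[S]]$ is. So $\Len(H)$ is the set of lengths of those irredundant decompositions of $k[[H]]$ which consist of monomial overrings. In particular, $\Len(H)\subseteq\Len(k[[H]])$.

We now bring in $E$. Note that $V$ belongs to no irredundant decomposition of $R$.

\begin{lem}\label{detect}
Let $\C$ be a finite set of irreducible overrings.
\begin{enumerate}[\rm(1)]
\item
$\C$ is a decomposition of $R$ if and only if $E\cap\bigcap_{T\in\C}T=R$.
\item
If $\C$ is a decomposition, then $F(T)=F$ for some $T\in\C$.
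\item
If $\C$ is an irredundant decomposition and $T\in\C$, then $|\C|\le1+\ell((T\cap E)/R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be the intersection of the members of $\C$. The $R$-module $A/R$ has finite length, and its socle is $(A\cap E)/R$.

(2) Otherwise every member of $\C$ contains $\n^F$, which is not contained in $R$.

(3) Write $\C=\{T_1,\dots,T_l\}$ with $T_1=T$, and put $W_i=E\cap T_1\cap\dots\cap T_i$. If $W_{i-1}=W_i$ for some $i\ge2$, then $T_i$ can be omitted by (1). Hence the chain $W_1\supseteq\dots\supseteq W_l=R$ is strict.
\end{proof}

For irreducible overrings $T$ and $T'$, we write $T\to T'$ if
\[
\ell\bigl((T'\cap E)/(T\cap T'\cap E)\bigr)\le1.
\]
This relation is not symmetric in general. A {\it path} from $T$ to $T'$ is a finite sequence $T=T_0\to T_1\to\dots\to T_n=T'$ of irreducible overrings. The next two lemmas produce paths.

\begin{lem}\label{chain}
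Let $T\neq V$ be an irreducible overring, and let $z\in T^\dag$ satisfy $v(z)=F-F(T)$. Then there are paths from $T$ to $R^z$ and from $R^z$ to $T$.
\end{lem}

\begin{proof}
For $0\le j\le F+1$, put $A_j=R+(T\cap\n^j)$. These are overrings contained in $T$, so $z\in A_j^\dag$. We have $A_0=T$, $A_{F+1}=R$ and $\ell(A_j/A_{j+1})\le1$. The irreducible overrings $T_j=(A_j)^z$ satisfy $T_{F+1}=R^z$, and $T_0=T$ by Lemma \ref{irr}.

Let $0\le j\le F$ and $u=\lfloor F(T)/2\rfloor+1$. The module
\[
C=A_{j+1}+\bigl((zA_j)^\dag\cap\n^u\bigr)
\]
is contained in both $T_j$ and $T_{j+1}$. Furthermore,
\[
\ell(T_j/C)\le\ell(A_j/A_{j+1})\le1,\qquad
\ell(T_{j+1}/C)\le\ell\bigl((zA_{j+1})^\dag/(zA_j)^\dag\bigr)\le1.
\]
So $T_j\cap T_{j+1}$ has colength at most one in each of $T_j$ and $T_{j+1}$. This remains true after intersecting with $E$. Hence $T_j\to T_{j+1}$ and $T_{j+1}\to T_j$.
\end{proof}

The conductor stays constant along the paths just constructed. The following lemma changes it in a single step, and it is the point where $E$ is essential.

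\begin{lem}\label{jump}
Let $z,w\in K$ satisfy $v(z)\le F$ and $v(w)=0$. Then $R^z\to R^w$.
\end{lem}

\begin{proof}
Put $X=E\cap(wR)^\dag\cap\n^{\lfloor F/2\rfloor+1}$. As $R\subseteq E$, the modular law gives $R^w\cap E=R+X$. Since $\m E\subseteq R$ and $z\in K$, we have $zE\subseteq\m^\dag$. So multiplication by $z$ defines a homomorphism
\[
\varphi:X\longrightarrow\m^\dag/K.
\]
The target has length $\ell(R/\m)=1$. Set $f=F-v(z)$. As $f\le F$, the kernel of $\varphi$ is contained in $(zR)^\dag\cap\n^{\lfloor f/2\rfloor+1}$, and hence in $R^z$. Thus $R+\ker\varphi$ is contained in $R^z\cap R^w\cap E$, and it has colength at most one in $R^w\cap E$.
\end{proof}

\begin{prop}\label{path}
Let $T\neq V$ and $D$ be irreducible overrings with $F(D)=F$. Then there is a path from $T$ to $D$. If $R=k[[H]]$ and both $T$ and $D$ are monomial, then the path can be chosen to consist of monomial overrings.
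\end{prop}

\begin{proof}
Choose $z\in T^\dag$ with $v(z)=F-F(T)$, and $w\in D^\dag$ with $v(w)=0$. Both elements lie in $K$. Lemma \ref{chain} gives a path from $T$ to $R^z$ and a path from $R^w$ to $D$, and Lemma \ref{jump} joins them. In the monomial case we take $z=t^{F-F(T)}$ and $w=1$. Then every overring in the construction is monomial.
\end{proof}

We are ready for the first two parts of the main theorem.

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)} and {\rm(2)}]
(1) The set $\Len(R)$ is nonempty because $V/R$ has finite length, and it is finite by Lemma \ref{detect} (3). Fix an irredundant decomposition $\D$ of greatest length. For an irreducible overring $T\neq V$, let $\delta(T)$ be the least number of arrows in a path from $T$ to a member of $\D$. This number is finite by Lemma \ref{detect} (2) and Proposition \ref{path}. We define $\delta(V)$ in the same way, whenever such a path exists. For an irredundant decomposition $\C$, put $\delta(\C)=\sum_{T\in\C}\delta(T)$.

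We claim that for each irredundant decomposition $\C\neq\D$, there is an irredundant decomposition $\C'$ with
\begin{equation}\label{step}
\delta(\C')<\delta(\C)\qquad\text{and}\qquad|\C'|\le|\C|+1.
\end{equation}
Indeed, $\C$ is not contained in $\D$, since $\D$ is irredundant. Take $T\in\C\setminus\D$, and choose $T'$ with $T\to T'$ and $\delta(T')=\delta(T)-1$. Put
\[
W=E\cap T'\cap\bigcap_{U\in\C\setminus\{T\}}U.
\]
Then $W\cap T=R$, so $W/R$ embeds in $(T'\cap E)/(T\cap T'\cap E)$. Hence $\ell(W/R)\le1$. As the members of $\D$ intersect in $R$, there is $D\in\D$ with $W\cap D=R$. By Lemma \ref{detect} (1), the set
\[
(\C\setminus\{T\})\cup\{T',D\}
\]
is a decomposition of $R$. Since $\delta(D)=0$, any irredundant decomposition $\C'$ contained in it satisfies \eqref{step}. This proves the claim.

Now start from an irredundant decomposition of least length and apply the claim repeatedly. The first inequality in \eqref{step} shows that we reach $\D$ after finitely many steps. By the second, the length never rises by more than one in a step. So every integer between $\min\Len(R)$ and $\max\Len(R)$ occurs as a length.

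(2) The case $H=\mathbb{N}$ is trivial. Otherwise take $R=k[[H]]$, and repeat the proof of (1) with monomial overrings only. The last assertion of Proposition \ref{path} provides the required paths.
\end{proof}

\section{The endpoints of the interval}

We first realize every interval. Recall that for $R=k[[H]]$, the set $v(E)\setminus H$ consists of the {\it pseudo-Frobenius numbers} of $H$. These are the integers $x\notin H$ such that $x+h\in H$ for all nonzero $h\in H$. By Lemma \ref{detect} (1), irreducible numerical semigroups containing $H$ intersect in $H$ if and only if each pseudo-Frobenius number is missing from one of them.

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Put $c=b-a$, $m=2^{a+2}+4c$ and $F=2m-2c-1$. We define
\begin{gather*}
f_i=F+2-2^i\quad(1\le i\le a),\qquad P=\{f_1,\dots,f_a\},\\
I_-=[m-2c,\,m-c-1],\qquad I_+=[m-c,\,m-1],\\
H=\{0\}\cup\{x\in\mathbb{Z}\mid x\ge m,\ x\notin P\}.
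\end{gather*}
Then $2m>F=f_1>\dots>f_a\ge m$, so $H$ is a numerical semigroup with Frobenius number $F$. The sets $I_-$ and $I_+$ have $c$ elements each, and the map $x\mapsto F-x$ interchanges them. For $i<j$, the integer $2^{j+1}-2^i$ is less than $2^{a+1}$ and is not a power of two. Therefore
\begin{equation}\label{ap}
2f_j-f_i=F+2-(2^{j+1}-2^i)\in H\setminus\{0\}\qquad(i<j).
\end{equation}

We check that the set of pseudo-Frobenius numbers of $H$ is $P\cup I_-\cup I_+$. This set consists of the gaps $x$ with $x+m>F$, and these are pseudo-Frobenius. Let $1\le x\le F-m$. If $F-x\notin P$, then $F-x$ is a nonzero element of $H$ whose sum with $x$ is $F$. If $F-x=f_j$, then $j\ge2$, and the sum of $x$ with the element $2f_j-f_1$ of $H$ is $f_j$. In neither case is $x$ pseudo-Frobenius. In particular, the ring $R=k[[H]]$ satisfies $\ell(E/R)=a+2c$.

Next we show $\Len(R)\subseteq[a,b]$. Let $T\neq V$ be an irreducible overring, and suppose that $f_j\notin v(T)$ and $f_j\neq F(T)$. Then $F(T)=f_i$ for some $i<j$, and $f_j>f_i/2$. Lemma \ref{irr} gives $f_i-f_j\in v(T)$. By \eqref{ap}, the integer $f_i=2(f_i-f_j)+(2f_j-f_i)$ lies in $v(T)$, which is a contradiction. So $v(T)$ misses at most one element of $P$. For $Y=R+\n^m$, this means $\ell(Y/(Y\cap T))\le1$. Since $\ell(Y/R)=a$, every decomposition of $R$ has at least $a$ members.

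On the other hand, an irredundant decomposition has a member $T$ with $F(T)=F$. The set $v(T)$ misses $F$, and it misses one of $x$ and $F-x$ for each $x\in I_+$. Hence $\ell((T\cap E)/R)\le(a+2c)-(c+1)$. By Lemma \ref{detect} (3), the length of the decomposition is at most $a+c=b$.

We now prove $b\in\Len(H)$. Let $G=P\cup I_+$, a set of $b$ elements. For $g\in G$, the set $H\cup(G\setminus\{g\})$ is a numerical semigroup, because a sum of two of its nonzero elements is at least $2(m-c)>F$. By Lemmas \ref{hull} and \ref{irr}, it lies in an irreducible numerical semigroup $S_g$ with Frobenius number $g$. As $S_F$ contains $I_+$, it misses $I_-$. So every pseudo-Frobenius number is missing from some $S_g$. An element $g$ of $G$ is missing from $S_g$ only. Thus the $S_g$ form an irredundant decomposition of $H$ of length $b$.

Finally we prove $a\in\Len(H)$. Let $S$ be the semigroup generated by $H$ and the set $J=\{f_2-x\mid x\in I_+\}=[m-2c-2,\,m-c-3]$. We claim that $f_2=2m-2c-3$ is not in $S$. It lies neither in $H$ nor in $J$. A sum of two elements of $J$ is less than $f_2$. A sum of an element of $J$ and an element of $H$ is not $f_2$, since $I_+\cap H=\emptyset$. A sum of three or more nonzero elements of $H\cup J$ is at least $3(m-2c-2)>f_2$. This proves the claim. So $S$ lies in an irreducible numerical semigroup $S'$ with Frobenius number $f_2$, and $S'$ misses $I_+$ because it contains $J$. Hence $S_{f_1},S',S_{f_3},\dots,S_{f_a}$ form a decomposition of $H$. It is irredundant, as no decomposition has fewer than $a$ members.

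We have shown that $\{a,b\}\subseteq\Len(H)\subseteq\Len(R)\subseteq[a,b]$. The assertion now follows from Theorem \ref{main} (2).
\end{proof}

Following \cite{BF}, we say that $R$ is {\it almost Gorenstein} if $\m K\subseteq\m$, that is, if $K\subseteq E$. A numerical semigroup $H$ is {\it almost symmetric} when $k[[H]]$ has this property.

\begin{proof}[Proof of Corollary \ref{ag}]
We have $\n^F\subseteq E\subseteq\m^\dag$, $F\notin v(K)$ and $\ell(\m^\dag/K)=1$. So the inclusion $K\subseteq E$ gives $E=\m^\dag$, as in \cite[Theorem 2.14]{K}. Hence the set
\[
\Sigma=v(K)\setminus v(R)=\{j\mid j\notin v(R)\text{ and }F-j\notin v(R)\}
\]
has $r-1$ elements. It is stable under $j\mapsto F-j$. Put $l=\lceil r/2\rceil$.

Let $T$ be an irreducible overring with $F(T)=F$. Then $v(T)\setminus v(R)\subseteq\Sigma$ and $F/2\notin v(T)$. By Lemma \ref{irr}, we get $\ell(T/R)=\lfloor(r-1)/2\rfloor=l-1$. Lemma \ref{detect} now shows that $\max\Len(R)\le l$.

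For the opposite inequality, set $u=\lfloor F/2\rfloor+1$. Let $T_1=R+(K\cap\n^u)$, which is $R^z$ for $z=1$, and let $Y=T_1+\n^F$. As $Y\subseteq E$, the module $Y/R$ is a $k$-vector space of dimension $l$, and $T_1/R$ is a hyperplane in it. Choose hyperplanes $A_1/R,\dots,A_l/R$ with $A_1=T_1$ and $A_1\cap\dots\cap A_l=R$. Each $A_i$ is an overring, because $A_i=R+(A_i\cap\n^u)$ and $\n^{2u}\subseteq R$.

For $i\ge2$, pick $z_i\in A_i^\dag\setminus Y^\dag$. Then $v(z_i)\le F$, since $\n^{F+1}=V^\dag\subseteq Y^\dag$. The irreducible overring $T_i=(A_i)^{z_i}$ does not contain $Y$, as $z_i\in T_i^\dag$. So $T_i\cap Y=A_i$ for all $i$. Since $T_1\subseteq Y$, the overrings $T_1,\dots,T_l$ intersect in $R$. None of them can be omitted, because fewer than $l$ hyperplanes of $Y/R$ have nonzero intersection. Thus $l\in\Len(R)$.

If $R=k[[H]]$, then the $A_i$ and the $z_i$ can be chosen monomial. Hence $l\in\Len(H)\subseteq\Len(R)$.
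\end{proof}

We close with an example in which the two intervals of Theorem \ref{main} (1) and (2) are different.

\begin{ex}\label{ex}
Let $H=\{0\}\cup\{x\mid x\ge8\}$ and $R=k[[H]]$, where the characteristic of $k$ is not three. Here $E=V$, so $R$ is almost Gorenstein of type $7$. By Corollary \ref{ag}, both $\Len(H)$ and $\Len(R)$ have maximum $4$.

One has $H=\langle2,9\rangle\cap\langle3,5\rangle\cap\langle4,5,7\rangle$. There is no shorter decomposition of $H$. Indeed, an irreducible numerical semigroup with Frobenius number $7$ does not contain $1$, so it contains $6$. A decomposition therefore has one member with Frobenius number $7$ and another with Frobenius number $6$. The latter contains $4$ and $5$. If there were no third member, the former would miss $4$ and $5$. It would then contain $3$ and $2$, and hence $7$, which is impossible. Thus $\Len(H)=[3,4]$.

Now let $T=k[[t^3,t^5]]$ and $T'=k[[t^2+t^3]]+t^8V$. Their value semigroups are $\langle3,5\rangle$ and $\langle2,9\rangle$, so both are irreducible by Lemma \ref{irr}. Their only common value outside $H$ is $6$. Modulo $t^8V$, the elements of value $6$ are scalar multiples of $t^6$ in $T$, and of $t^6+3t^7$ in $T'$. Hence $T\cap T'=R$, and $\Len(R)=[2,4]$.
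\end{ex}

\end{document}
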